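\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}\newcommand{\C}{\mathbb C}
\newcommand{\per}{\operatorname{per}}\newcommand{\dc}{\operatorname{dc}}
\newcommand{\bdc}{\underline{\operatorname{dc}}}
\newcommand{\rk}{\operatorname{rank}}\newcommand{\im}{\operatorname{im}}
\newcommand{\Sing}{\operatorname{Sing}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Span}{\operatorname{span}}
\title{The $4\times4$ permanent has determinantal complexity $15$ in every characteristic other than two, and border complexity at most $13$}
\author{Claude}
\date{Autonomous unpublished manuscript}
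\begin{document}
\maketitle

\begin{abstract}
Sheshadri recently showed, with computer assistance, that the $4\times4$ permanent has determinantal complexity $15$ over $\C$. Odd characteristic and border complexity were left open. We prove that the value is $15$ over every field of characteristic other than two, which is the largest possible range of fields. The proof uses no computer. We also show that the border version of the theorem is false: the $4\times4$ permanent is a limit of $13\times13$ determinants. More generally, the border determinantal complexity of the $n\times n$ permanent is below Grenet's bound $2^n-1$ for every $n\geq4$.
\end{abstract}

\section{Introduction}
A representation of a polynomial $f$ over a field $\F$ is a square matrix of affine linear forms with determinant $f$. The least size of a representation is the determinantal complexity $\dc_\F(f)$. The border determinantal complexity $\bdc_\F(f)$ is the least size of such a matrix over $\F(\varepsilon)$ whose determinant is $f+O(\varepsilon)$. The growth of these quantities for the permanent $\per_n$ is the subject of Valiant's conjecture~\cite{Valiant} and of its border version.

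Grenet~\cite{Grenet} showed that $\dc(\per_n)\leq2^n-1$ over every field. The lower bound $n^2/2$ over $\C$ is due to Mignon and Ressayre~\cite{MR}. Quadratic bounds followed in odd characteristic~\cite{CCL} and for border complexity~\cite{LMR}. Cubic bounds~\cite{OAI,ShOdd} and stronger ones have now been announced for large $n$; see~\cite{Ju} for an account. For small $n$, Alper, Bogart and Velasco~\cite{ABV} proved $\dc(\per_3)=7$, and Hofmann~\cite{Hofmann} proved the lower bounds $20$, $23$ and $26$ for $n=5,6,7$.

The closest work is that of Sheshadri~\cite{Sh}, who proved $\dc_\C(\per_4)=15$. That proof relies on a computer enumeration, on polynomial certificates, and on minors of order up to $129$. By the Nullstellensatz the result extends to all sufficiently large characteristics, but the paper leaves odd characteristic in general open, and its argument divides by three. It also leaves open whether the bound holds for border complexity. We settle both points.

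\begin{theorem}\label{thm:main}
$\dc_\F(\per_4)=15$ for every field $\F$ of characteristic other than two.
\end{theorem}

In characteristic two the permanent is the determinant and the value is $4$. So $\dc_\F(\per_4)$ is now known for every field.

\begin{theorem}\label{thm:border}
Over every field, $\bdc(\per_4)\leq13$, and $\bdc(\per_n)\leq2^n-2$ for all $n\geq5$.
\end{theorem}

Thus $\bdc(\per_4)<\dc(\per_4)$ outside characteristic two. Such gaps were known for other polynomials~\cite{LMR,ABV}. We know of no earlier one for a permanent.

The lower bound has three parts. First, as in~\cite{Sh}, a representation of size $14$ gives a linear space $K$ of singular points of the permanent, the endpoint kernel, along which the Hessian has small rank. Second, we sort these spaces into four classes by projecting them to a row. This replaces the enumeration and the Jacobian computations of~\cite{Sh}. Third, we exclude each class, as shown in Table~\ref{tab}.

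The main new argument is for a kernel inside one row. Such a kernel produces a linear map $S$ with $F(\xi+tS\xi)=F(\xi)$ on a hyperplane, for a certain cubic $F$. The certificates of~\cite{Sh} solve the first order part of this equation. We use the whole equation. It produces lines on a quartic surface, and these lines can be listed by hand.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}\toprule
Kernel & Obstruction & Section\\\midrule
inside one row & lines and nodes of a quartic surface & \ref{sec:row}\\
dimension five, in a $3\times3$ block & a common factor of subpermanents & \ref{sec:five}\\
the cross $K_6$ & rigidity of $\per_3$ & \ref{sec:cross}\\
projects injectively to two rows & no small factorization of the Hessian & \ref{sec:two}\\\bottomrule
\end{tabular}
\caption{The four classes of kernels at size $14$.}\label{tab}
\end{table}

Much is taken from~\cite{Sh}: the framework of Section~\ref{sec:endpoint}, the irreducibility and the ten nodes of the quartic, the common factor argument, most of Sections~\ref{sec:two5} and~\ref{sec:two6}, the Pfaffian identity in Section~\ref{sec:two7}, and the Clifford and flattening arguments in Section~\ref{sec:two8}. We prove these again, since they are stated there only over $\C$. We do not determine $\dc(\per_n)$ for any $n\geq5$, and we prove no lower bound on border complexity.

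Section~\ref{sec:found} contains the constructions and the preliminaries. Section~\ref{sec:adm} classifies the kernels, and Sections~\ref{sec:row} to~\ref{sec:two} exclude them.

\section{The upper bounds and the endpoint kernel}\label{sec:found}
From now on $2\neq0$ in $\F$; in characteristic two Theorem~\ref{thm:border} is trivial. Let $V$ be the space of $4\times4$ matrices, with matrix units $E_{ij}$, and let $f=\per_4$. A \emph{line} of a matrix is a row or a column. The unit vectors of $\F^4$ are $e_1,\dots,e_4$, and $\mathbf1=(1,1,1,1)$.

Define the symmetric matrix $B(u,v)$ by $a^TB(u,v)c=\per_4(u,v,a,c)$. Its diagonal is zero, and $B(u,v)_{ij}=u_kv_l+u_lv_k$ when $\{i,j,k,l\}=\{1,2,3,4\}$. Put
\[
\Delta(u,v)=\det B(u,v),\qquad B_1(a)=B(\mathbf1,a),\qquad
C(d)=\begin{pmatrix}0&d_3&d_2\\d_3&0&d_1\\d_2&d_1&0\end{pmatrix}.
\]
Then $\per_3(a,b,c)=b^TC(a)c$ and $\det C(d)=2d_1d_2d_3$.

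\subsection{The constructions}\label{sec:upper}
For a row $\beta$, a column $\gamma$ and a square matrix $D$ of linear forms, we have the identity of power series
\begin{equation}\label{eq:schur}
\det\begin{pmatrix}0&-\beta\\\gamma&I-D\end{pmatrix}=\det(I-D)\cdot\beta(I-D)^{-1}\gamma .
\end{equation}
Suppose $\beta,D,\gamma$ record the edge labels of a directed graph with a source and a sink. Then the last factor is the weighted sum of all walks from the source to the sink.

Grenet's graph has the subsets of $[n]$ as vertices, with source $\emptyset$ and sink $[n]$. It has an edge $S\to S\cup\{j\}$ labelled $x_{|S|+1,j}$ for each $j\notin S$. It is acyclic and its paths sum to $\per_n$. Hence $\dc(\per_n)\leq2^n-1$.

\begin{proof}[Proof of Theorem~\ref{thm:border}]
Let $n=4$ and call the rows $z,a,b,c$. Put $Z=\diag(z)$ and $\sigma=z_1+\dots+z_4$. Consider the $13\times13$ matrix
\begin{equation}\label{eq:13}
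\begin{pmatrix}
0&-a^T&-b^T&-c^T\\
b&I+Z-2B_1(c)&0&0\\
-a&0&I+Z&0\\
0&B_1(a)&-B_1(b)&I+\frac12(\sigma I-Z)
\end{pmatrix}.
\end{equation}
Put $r_i=(1+z_i)^{-1}$ and $s_i=(1+\frac12(\sigma-z_i))^{-1}$. Expand the last factor of~\eqref{eq:schur} by degree in $(a,b,c)$. The part of degree two is $\sum_ir_i(a_ib_i-b_ia_i)=0$. The part of degree three is
\[
\sum_{i,j,k\text{ distinct}}\bigl(2r_ir_j-(r_i+r_j)s_k\bigr)a_ib_jc_k .
\]
Modulo terms of degree at least two in $z$, the bracket equals $\sigma-z_i-z_j-z_k=z_l$, where $l$ is the fourth index. Now multiply $z$ by $\varepsilon$ and $a,b,c$ by $\varepsilon^2$. The determinant becomes $\varepsilon^7\per_4+O(\varepsilon^8)$. Dividing one row by $\varepsilon^7$ gives $\bdc(\per_4)\leq13$.

Let $n\geq5$. Choose five distinct two-element subsets $S_1,\dots,S_5$ of $\{1,2,3,4\}$. In Grenet's graph, identify $S_r$ with $[n]\setminus\{r\}$ for $r=1,\dots,5$. A walk from source to sink that passes $p$ times through the three-element subsets has length $3+p(n-3)$. The walks with $p=1$ are the old paths. Those with $p=0$ have weights $x_{1i}x_{2j}x_{nr}$, where $\{i,j\}=S_r$.

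Add four vertices $w_1,\dots,w_4$. Join $w_j$ to the sink with label $x_{2j}$, and join $\{i\}$ to $w_j$ with label $-x_{nr}$ whenever $\{i,j\}=S_r$. The new walks cancel those with $p=0$. So~\eqref{eq:schur} is a determinant of size $2^n-2$ that equals $\per_n$ plus terms of higher degree. Multiply all variables by $\varepsilon$ and divide one row by $\varepsilon^n$.
\end{proof}

The rest of the paper proves the lower bound in Theorem~\ref{thm:main}. For this we may assume that $\F$ is algebraically closed.

\subsection{Subpermanents and a quartic surface}
Write $H_z$ for the Hessian form of $f$ at $z$. Its entries are zeros and the $2\times2$ subpermanents of $z$. Call a matrix \emph{thin} if all its $2\times2$ subpermanents vanish. If $z$ is not thin then $\rk H_z\geq4$, as one sees on the $2\times2$ block complementary to a nonzero subpermanent. We quote two results that hold in every characteristic other than two.
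\begin{itemize}
\item The singular locus $\Sing(f)$, which is the zero set of the $3\times3$ subpermanents, has codimension eight in $V$~\cite[Corollary~1.2]{Xie}.
\item A thin matrix is supported in a line or in a $2\times2$ block~\cite{LS}.
\end{itemize}
Hence a linear space of thin matrices lies in a line, or lies in a $2\times2$ block and has dimension at most two. Also, the thin $3\times3$ matrices form a variety of dimension three.

\begin{lemma}\label{lem:zerodiag}
A nonzero symmetric matrix with zero diagonal has rank at least two. A linear space of such matrices, all with image in a fixed space of dimension $r$, has dimension at most $\binom r2$.
\end{lemma}
\begin{proof}
The matrix $vv^T$ has zero diagonal only if $v=0$. The symmetric matrices with image in the fixed space form a space of dimension $\binom{r+1}2$. Inside it, our subspace meets the $r$-dimensional cone of matrices $vv^T$ only at zero.
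\end{proof}

Expanding the determinant gives $\det B_1(a)=-4q(a)$, where
\[
q(a)=\sum_i a_i^2\sum_{j<k;\ j,k\neq i}a_ja_k=\sigma_1\sigma_3-4\sigma_4
\]
and the $\sigma_i$ are the elementary symmetric functions of $a$. If $u$ has full support and $\Lambda=\diag(u)$, then
\begin{equation}\label{eq:scale}
B(u,v)=\det(\Lambda)\,\Lambda^{-1}B_1(\Lambda^{-1}v)\Lambda^{-1},\qquad
\Delta(u,v)=-4\det(\Lambda)^2q(\Lambda^{-1}v).
\end{equation}
If $u_4=0$, then
\begin{equation}\label{eq:bdry}
\Delta(u,v)=-4u_1u_2u_3v_4^2(u_1v_2v_3+u_2v_1v_3+u_3v_1v_2),
\end{equation}
and the leading $3\times3$ minor of $B(u,v)$ is
\begin{equation}\label{eq:minor}
2u_1u_2u_3v_4^3 .
\end{equation}
In particular $\Delta(u,\cdot)\neq0$ whenever $u$ has at least three nonzero entries.

\begin{lemma}\label{lem:irr}
The polynomials $q$ and $\Delta$ are irreducible. So is $\Delta(u,\cdot)$ if $u$ has full support.
\end{lemma}
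\begin{proof}
Let $s_1,s_2,s_3$ be the elementary symmetric functions of $a_2,a_3,a_4$. Then $q=s_2a_1^2+(s_1s_2-3s_3)a_1+s_1s_3$. The three coefficients are coprime, and the discriminant is
\[
(a_2+a_3)(a_2+a_4)(a_3+a_4)(s_1s_2-9s_3).
\]
At $a_2=-a_3$ the last factor is $8a_3^2a_4$, so the discriminant is not a square. Thus $q$ is irreducible. The other claims follow from~\eqref{eq:scale}, since no $u_i$ divides $\Delta$ by~\eqref{eq:bdry}.
\end{proof}

A \emph{node} is a vector $p\neq0$ with $\rk B_1(p)\leq2$.

\begin{lemma}\label{lem:nodes}
Up to scaling and permutation of coordinates, the nodes are $e_1-e_2$ and $(1,1,1,-1)$. The corresponding kernels of $B_1(p)$ are
\[
\Span(e_1+e_2,\,e_3-e_4)\qquad\text{and}\qquad\Span(e_1-e_2,\,e_1-e_3).
\]
For a node $p$, the coefficient of $t^2$ in $q(a+tp)$ is a quadratic form in $a$ of rank three.
\end{lemma}
\begin{proof}
The principal minor of $B_1(p)$ that omits $l$ is $2\prod_{i\neq l}(p_i+p_l)$. So for a node, the graph of pairs with $p_i=-p_j$ has no isolated vertex. It therefore contains a star with three edges or a perfect matching. A star gives the second type. A matching gives $p=(r,-r,s,-s)$, and then $q(p)=-4r^2s^2=0$ gives the first type. The kernels are found by substitution.

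The coefficient of $t^2$ is a nonzero multiple of the discriminant of $\frac12x^TB_1(a)x$ on the kernel of $B_1(p)$. In the two cases this binary form is
\[
(a_3+a_4)x_1^2+2(a_4-a_3)x_1x_3-(a_1+a_2)x_3^2
\]
and
\[
(a_1+a_4)x_2x_3+(a_2+a_4)x_1x_3+(a_3+a_4)x_1x_2\quad\text{on }x_1+x_2+x_3=0.
\]
Each runs over all binary quadratic forms as $a$ varies. So its discriminant has rank three.
\end{proof}

\begin{lemma}\label{lem:lines}
Only finitely many two-dimensional subspaces lie in $\{q=0\}$, and each contains a node.
\end{lemma}
\begin{proof}
On $a_4=0$ we have $q=a_1a_2a_3(a_1+a_2+a_3)$. So there are finitely many such subspaces inside coordinate hyperplanes, and each contains some $e_i-e_j$.

On any other such subspace the $a_i$ are nonzero linear forms and $\sigma_1\sum_i1/a_i=4$. Group the $a_i$ into classes of proportional forms. There are at least two classes. Reciprocals of pairwise nonproportional linear forms are linearly independent. So one class is proportional to $\sigma_1$, and in every other class the reciprocals sum to zero. Up to permutation, this leaves two cases.

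In the first case the classes are $\{a_1,a_2\}$ and $\{a_3,a_4\}$, with $a_1=-a_2$. Then $(a_3+a_4)^2=4a_3a_4$, so $a_3=a_4$. This subspace contains $e_1-e_2$.

In the second case the classes are $\{a_1,a_2,a_3\}$ and $\{a_4\}$. Then $a_1+a_2+a_3=3a_4$, so both sides vanish and the characteristic is three. The equation $a_1a_2+a_1a_3+a_2a_3=0$ now reads $(a_1-a_2)^2=0$. Hence $a_1=a_2=a_3$, and the subspace contains $(1,1,1,-1)$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $u$ have at least three nonzero entries.
\begin{enumerate}
\item If $X,Y\subseteq\F^4$ are nonzero subspaces with $B(u,X)Y=0$, then $\dim X+\dim Y\leq3$.
\item If $B(u,a)c=0$ on a linear space of pairs $(a,c)$ of dimension at least four, then this space is $\{a=0\}$ or $\{c=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the description of thin matrices, the map $x\mapsto B(u,x)$ is injective. Since $B(u,x)y=B(u,y)x$, Lemma~\ref{lem:zerodiag} gives $\dim X,\dim Y\leq2$. If $\dim Y=2$, the matrices in $B(u,X)$ have image in the plane $Y^\perp$, so $\dim X\leq1$. This proves (1).

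For (2), let $X$ be the projection of the space to $a$, and let $Y$ be its intersection with $\{a=0\}$. Then $B(u,X)Y=0$, so $X=0$ or $Y=0$. If $Y=0$ then $X=\F^4$, and $\Delta(u,\cdot)\neq0$ forces $c=0$.
\end{proof}

\subsection{The normal form}\label{sec:endpoint}
A smaller representation can be padded by an identity block. So suppose, for the rest of the paper, that $\mathcal A$ is a representation of $f$ of size $14$.

The set where $\mathcal A$ has corank at least two lies in $\Sing(f)$. If it were nonempty, it would have codimension at most four. So it is empty; this argument goes back to von zur Gathen~\cite{vzG}. After constant row and column operations, $\mathcal A(0)=\diag(0,I_{13})$. As $f$ has no linear term, $\mathcal A$ then has the shape in~\eqref{eq:schur}.

Let $W$ be the space of pairs consisting of a row and a column of length $13$, with the nondegenerate form $\langle(\mu,\nu),(\mu',\nu')\rangle=\mu\nu'+\mu'\nu$. Put
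\[
\Phi x=(\beta(x),\gamma(x)),\qquad M_x(\mu,\nu)=(\mu D(x),D(x)\nu),\qquad\delta(x)=\det(I-D(x)).
\]
Each $M_x$ is self-adjoint, and~\eqref{eq:schur} becomes
\begin{equation}\label{eq:master}
f(x)=\tfrac12\,\delta(x)\,\langle\Phi x,(I-M_x)^{-1}\Phi x\rangle .
\end{equation}
The \emph{endpoint kernel} is $K=\ker\Phi$. Put $k=\dim K$ and $U=\im\Phi$. A subspace is \emph{isotropic} if the form vanishes identically on it.

\begin{proposition}\label{prop:endpoint}
We have $K\subseteq\Sing(f)$. The space $U$ is isotropic, and $E=U^\perp/U$ is nondegenerate of dimension $2(k-3)$. For $z\in K$, the formula $R_z\xi=M_z\Phi\xi+U$ defines a linear map $R_z:V\to E$. It depends linearly on $z$ and satisfies
\begin{equation}\label{eq:gram}
\langle R_z\xi,R_z\eta\rangle=H_z(\xi,\eta).
\end{equation}
\end{proposition}
\begin{proof}
For $z\in K$ we have $\mathcal A(z)=\diag(0,I-D(z))$. This matrix has corank one, so $\delta$ has no zero on $K$. Hence $\delta=1$ on $K$. Put $x=tz+\xi$ in~\eqref{eq:master}. There are no terms of degree less than two in $\xi$, so $z\in\Sing(f)$. The terms of degree two give
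\begin{equation}\label{eq:deg2}
\langle\Phi\xi,(I-tM_z)^{-1}\Phi\xi\rangle=t^2H_z(\xi,\xi).
\end{equation}
Polarize and compare the coefficients of $1,t,t^2$. We get $U\subseteq U^\perp$, then $M_zU\subseteq U^\perp$, and then~\eqref{eq:gram}. Finally, $\dim E=26-2(16-k)$.
\end{proof}

We say that a subspace $V_0\subseteq V$ is \emph{tight} at $z$ if $H_z|_{V_0}$ has rank $\dim E$. In that case $R_z$ maps $V_0$ onto $E$. So the kernel of $R_z|_{V_0}$ is the radical of $H_z|_{V_0}$.

Let $F_z$ be the derivative of $f$ in the direction $z$. It is a cubic form. The next lemma is proved in~\cite{Sh} for $R_z=0$. A related statement for $n\geq5$ is~\cite[Lemma~5]{Hofmann}.

\begin{lemma}\label{lem:shear}
Let $z\in K$ be thin, let $V'$ be a complement of $K$, and put $N=V'\cap\ker R_z$. There is a linear map $S:N\to V'$ such that $F_z$ vanishes on $\ker S$ and
\[
F_z(\xi+tS\xi)=F_z(\xi)\qquad(\xi\in N,\ t\in\F).
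\]
\end{lemma}
\begin{proof}
Define $S$ by $\Phi S\xi=M_z\Phi\xi$, and put $G=(I-tM_z)^{-1}$. Both sides of~\eqref{eq:deg2} vanish. So the terms of degree three in $\xi$ in~\eqref{eq:master} give
\[
2tF_z(\xi)=\langle G\Phi\xi,M_\xi G\Phi\xi\rangle\qquad(\xi\in V).
\]
At $t=0$ this says $\langle\Phi\xi,M_\xi\Phi\xi\rangle=0$. For $\xi\in N$ we have $G\Phi(\xi-tS\xi)=\Phi\xi$. Substituting $\xi-tS\xi$ for $\xi$ therefore gives
\[
2F_z(\xi-tS\xi)=-\langle\Phi\xi,M_{S\xi}\Phi\xi\rangle .
\]
The right side does not depend on $t$, and it vanishes when $S\xi=0$.
\end{proof}

The identity $\delta=1$ on $K$ needs an exact representation. It fails for the matrix~\eqref{eq:13}, whose endpoint kernel is the row $z$.

\section{Admissible kernels}\label{sec:adm}
Call a subspace $K\subseteq\Sing(f)$ of dimension $k\geq3$ \emph{admissible} if $\rk H_z\leq2(k-3)$ for all $z\in K$. By Proposition~\ref{prop:endpoint}, the endpoint kernel is admissible. We may permute rows and columns, rescale them, and transpose. Admissibility is a closed condition, so it also passes to limits of rescalings.

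Write $z_i$ for row $i$ of $z$. On the two rows other than $i$ and $j$, the form $H_z$ has rank $2\rk B(z_i,z_j)$. So an admissible space satisfies
\begin{equation}\label{eq:rankB}
\rk B(z_i,z_j)\leq k-3\qquad(z\in K,\ i\neq j).
\end{equation}

\begin{proposition}\label{prop:class}
Up to symmetry, an admissible space $K$ satisfies one of the following.
\begin{enumerate}
\item $K$ lies in the first row.
\item $k=5$, and the last row and the last column vanish on $K$.
\item $K$ is the space $K_6$ spanned by the first row, $E_{21}$ and $E_{31}$.
\item $k\geq5$, and the projection of $K$ to the first two rows is injective.
\end{enumerate}
\end{proposition}
\begin{proof}
If $k\leq4$, then $\rk H_z<4$ on $K$. So $K$ consists of thin matrices and (1) holds.

Let $k\geq5$. Scale $x_{ij}$ by $t^{4i+j}$ and let $t\to0$. The limit of $K$ is spanned by the $k$ pivot cells of an echelon basis. It lies in $\Sing(f)$, so no three of these cells are in distinct rows and columns. By K\H onig's theorem two lines cover them, so some line contains three. Thus $K$ has a projection of dimension at least three to some line.

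Choose a line whose projection has the largest dimension, and make it the first row. Let $X$ be the image of this projection and $K'\neq0$ its kernel. Scaling the other rows to zero shows that $K_0=X\oplus K'$ is admissible. For $w\in K'$ and $2\leq i<j\leq4$ we have $B(w_i,w_j)X=0$, so $B(w_i,w_j)=0$ by Lemma~\ref{lem:zerodiag}. Hence $K'$ consists of thin matrices. If $K'$ lies in a row, then (4) holds. Two cases remain.

\emph{$K'$ lies in no line.} Then $\dim K'\leq2$, and we may assume that $K'$ lies in rows $2,3$ and columns $1,2$. A generic $w\in K'$ has four nonzero entries and zero permanent on this block. So its two rows span $\Span(e_1,e_2)$. Let $x\in X$ be generic and put $z=x+w\in K_0$. The last row of $z$ is zero, so $H_z$ only pairs that row with the others. Therefore $\rk H_z\geq2(4-\dim Y)$, where
\[
Y=\ker B(x,e_1)\cap\ker B(x,e_2).
\]
If $x_2x_3x_4\neq0$, then $\ker B(x,e_1)=\F e_1$ and $Y=0$. Likewise $Y=0$ if $x_1x_3x_4\neq0$. Then $\rk H_z\geq8$, although $k\leq6$. Otherwise we may assume that $x$ has support $\{1,2,3\}$, so $k=5$. The two kernels are then $\Span(e_1,x_2e_2-x_3e_3)$ and $\Span(e_2,x_1e_1-x_3e_3)$. So $\dim Y=1$ and $\rk H_z\geq6$. Both outcomes contradict admissibility.

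\emph{$K'$ lies in a column, say the first, and in no row.} Take a generic $z\in K_0$, and put $\alpha=(z_{12},z_{13},z_{14})$ and $d=(z_{21},z_{31},z_{41})$. Their supports have sizes $r,s\in\{2,3\}$. On the lower right $3\times3$ block, $H_z=C(d)\otimes C(\alpha)$, which has rank $rs$. Since $k\leq1+r+s$,
\[
rs\leq2(k-3)\leq2(r+s-2).
\]
Hence $\min(r,s)=2$ and $k=1+r+s$, so $K_0$ is a coordinate space. By the choice of the first row, $s=2$. We may assume that $K'=\Span(E_{21},E_{31})$.

If $r=3$, then $X=\F^4$. For $z\in K$, the matrices $z+tE_{21}$ and $z+tE_{31}$ lie in $\Sing(f)$. This gives $B(z_1,e_1)z_i=0$ for $i=2,3,4$, so each $z_i$ is a multiple of $e_1$. If $z_{41}$ were not identically zero, the generic Hessian rank would be nine. Thus (3) holds.

If $r=2$, then $k=5$, and we may assume that $X=\Span(e_1,e_2,e_3)$. By~\eqref{eq:minor} and~\eqref{eq:rankB}, the last column vanishes on $K$. The projection to the first column also has dimension three. So the whole argument applies to the transpose, and gives either (4) or a vanishing row. In the latter case (2) holds.
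\end{proof}

\section{Kernels in one row}\label{sec:row}
\subsection{Rigidity of the quartic}
\begin{lemma}\label{lem:quartic}
Let $X\subset\F^4$ be a hyperplane and $P:X\to\F^4$ a linear map. Suppose that $B_1(a+tPa)$ has the same determinant and the same rank as $B_1(a)$, for all $a\in X$ and $t\in\F$. Then $P=0$.
\end{lemma}
\begin{proof}
If $a\neq0$, then $a+tPa$ is never zero. So $Pa$ is a multiple of $a$ only when $Pa=0$. If $a$ is a node, then so is every $a+tPa$. There are finitely many nodes up to scale, so $P$ kills every node in $X$.

Suppose that $P\neq0$. By Lemma~\ref{lem:irr}, $q|_X\neq0$. Let $\Gamma$ be an irreducible component of its zero set, so that $\dim\Gamma=2$. If $P$ vanishes on $\Gamma$, then $\Gamma=\ker P$. Otherwise, for generic $a\in\Gamma$, the space $\Span(a,Pa)$ is one of the finitely many in Lemma~\ref{lem:lines}, and so it equals $\Gamma$. In both cases $\Gamma$ is a linear subspace with $P\Gamma\subseteq\Gamma$.

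The space $X$ is spanned by vectors with at most two nonzero entries, and $q$ vanishes at these. So the components span $X$. Hence there are at least two of them, and $PX\subseteq X$. Write $q|_X$ as a product of linear forms $\lambda_i$. The identity $q(a+tPa)=q(a)$ forces $\lambda_i\circ P=0$ for every $i$. Thus $\im P=\F p$ for a vector $p$ that lies on every component, and $Pp=0$.

Choose a component $\Gamma\neq\ker P$. It contains a node, which lies in $\Gamma\cap\ker P=\F p$. So $p$ is a node. But $q(a+tp)=q(a)$ on $X$, so the rank three form of Lemma~\ref{lem:nodes} vanishes on a hyperplane. This is impossible.
\end{proof}

\subsection{Rigidity of three cubics}
Let $\mathcal B(a)$ be one of the matrices
\begin{equation}\label{eq:three}
C(a),\qquad B((1,1,1,0),a),\qquad B_1(a).
\end{equation}
The cubic $F(a,b,c)=b^T\mathcal B(a)c$ is symmetric in its three rows $a,b,c$. Let $\mathcal V$ be the space of such triples.

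\begin{proposition}\label{prop:rigid}
Let $N\subseteq\mathcal V$ be a subspace, and let $S:N\to\mathcal V$ be a linear map with $F(\xi+tS\xi)=F(\xi)$ for all $\xi\in N$ and $t\in\F$.
\begin{enumerate}
\item If $N=\mathcal V$, then $S=0$.
\item If $\mathcal B=B_1$ and $N$ is a hyperplane, then $F$ does not vanish on $\ker S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $N=\ker\ell$, with $\ell=0$ in case (1). Let $N_a,N_b,N_c$ be the intersections of $N$ with the three rows. Call a row \emph{free} if $N$ projects onto the other two rows. In case (1) every row is free. In case (2) the free rows are those that occur in $\ell$. The matrix $\mathcal B(a)$ is invertible for generic $a\in N_a$; in case (2) this uses Lemma~\ref{lem:irr}.

\emph{Step 1: $S$ maps $N_a$ into the row $a$, and likewise for $b$ and $c$.} For $a\in N_a$ write $Sa=(Pa,b',c')$. The gradient of $F$ vanishes at $(a,0,0)$. Put $\xi=a+s\eta$ and take the coefficient of $st$. This gives
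\[
\eta_b^T\mathcal B(a)c'+\eta_c^T\mathcal B(a)b'=0\qquad(\eta\in N).
\]
If the row $a$ is free, then $b'=c'=0$. Otherwise $(B_1(a)c',B_1(a)b')=\lambda(a)(\ell_b,\ell_c)$ for a quadratic form $\lambda$ on $\F^4$, where $\ell_b,\ell_c$ are the components of $\ell$. Say $\ell_c\neq0$. Then $q$ divides the vector $\lambda\cdot\adj(B_1)\ell_c$. As $q$ is an irreducible quartic and $\adj(B_1)\ell_c$ is a nonzero vector of cubics, $\lambda=0$. Again $b'=c'=0$.

\emph{Step 2: $S$ vanishes on $N_a$ if the row $a$ is free.} Choose a complement of $N_a$ in $N$, and identify it with the space of pairs $(b,c)$. Let $G_t$ be the $8\times8$ matrix obtained by applying $I+tS$ and forgetting the row $a$. The Hessians of the two sides of our identity at $a\in N_a$ give
\[
G_t^T\begin{pmatrix}0&\mathcal B(a+tPa)\\\mathcal B(a+tPa)&0\end{pmatrix}G_t
=\begin{pmatrix}0&\mathcal B(a)\\\mathcal B(a)&0\end{pmatrix}.
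\]
Take determinants at a generic $a$. The polynomial $\det G_t$ divides a nonzero constant, so it equals one. Hence $\mathcal B(a+tPa)$ and $\mathcal B(a)$ always have the same determinant and rank.

For $\mathcal B=B_1$, Lemma~\ref{lem:quartic} gives $P=0$; in case (1) we apply it to every hyperplane. For the other two matrices the determinant is $2a_1a_2a_3$ or $-4a_4^2(a_1a_2+a_1a_3+a_2a_3)$. Each of its factors is unchanged by $a\mapsto a+tPa$. For the first determinant this gives $P=0$ at once. For the second, $\im P$ lies in $a_4=0$ and is isotropic for a nondegenerate ternary form. So $Pa=\lambda(a)p$ for a linear form $\lambda$ and a vector $p\neq0$. Also $Pa$ is orthogonal to $(a_1,a_2,a_3)$ for every $a$, which forces $\lambda=0$.

This proves (1). For (2), suppose that $F$ vanishes on $\ker S$.

\emph{Step 3: at least two rows are free,} say $a$ and $b$. Put $T=S|_{N_c}$. Then $F(N_a,N_b,\im T)=0$ by the identity, and $F(N_a,N_b,\ker T)=0$ by assumption. Since $\dim N_c\geq3$, one of $\im T$ and $\ker T$ has dimension at least two. For $c$ in that space, $B_1(c)$ vanishes on a product of two hyperplanes, so it has rank at most two. This contradicts Lemma~\ref{lem:nodes}.

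\emph{Step 4: only the row $a$ is free.} Write $\ell=\sum\ell_ia_i$. Now $S(a,b,c)=(0,Qb,Tc)$ for $4\times4$ matrices $Q$ and $T$, and
\[
Q^TB_1(a)+B_1(a)T=0,\qquad Q^TB_1(a)T=0\qquad(a\in N_a).
\]
So $\rk Q=\rk T$ and $T^2=0$. Moreover $T$ preserves $\ker B_1(a)$ for every $a\in N_a$. It suffices to show that $\rk T\leq1$, because an invertible $B_1(a)$ cannot then vanish on $\ker Q\times\ker T$.

Being nilpotent, $T$ kills every invariant line. If $T$ kills a nonzero vector in an invariant plane, then it maps the plane into the span of that vector. We also use that, for $i\neq j$ and $r+s\neq0$, the kernel of $B_1(re_i+se_j)$ is spanned by $re_i-se_j$. Thus
\[
Te_i=0\ \text{ if }\ell_i=0,\qquad T(\ell_je_i+\ell_ie_j)=0\ \text{ if }\ell_i\neq\ell_j .
\]
If $\ell$ has only one nonzero coefficient, this gives $\rk T\leq1$. Suppose next that the nonzero coefficients are not all equal. Then the pairs with $\ell_i\neq\ell_j$ form a connected graph on the support of $\ell$. A spanning tree, together with the $e_i$ outside the support, gives three independent vectors in $\ker T$. Up to symmetry, two cases remain.

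If $\ell=a_3+a_4$, then $Te_1=Te_2=0$. The nodes $(1,1,1,-1)$ and $(1,1,-1,1)$ lie in $N_a$. Their kernels are $\Span(e_1-e_2,e_1-e_3)$ and $\Span(e_1-e_2,e_1-e_4)$. So $\im T\subseteq\F(e_1-e_2)$.

If $\ell_1=\ell_2=\ell_3$, then the nodes $e_1-e_2$, $e_1-e_3$ and $e_2-e_3$ lie in $N_a$. Their kernels span $\F^4$ and intersect in the line through $(1,1,1,-1)$. So $\im T$ lies in that line.
\end{proof}

\begin{corollary}\label{cor:cone}
Let $z\in K$ be thin. Suppose that $K$ has a complement $\mathcal V\oplus\F e$ on which $F_z$ is one of the three cubics above and does not depend on the coordinate along $e$. Then $R_z\neq0$.
\end{corollary}
\begin{proof}
If $R_z=0$, the map $S$ of Lemma~\ref{lem:shear} is defined on the whole complement. Its component $\mathcal V\to\mathcal V$ is zero by Proposition~\ref{prop:rigid}(1). So $S\mathcal V\subseteq\F e$, and $F$ vanishes on a hyperplane of $\mathcal V$. A linear factor of a trilinear form involves only one row, say $b$. But then $\rk\mathcal B(a)\leq1$ for all $a$, which is false.
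\end{proof}

\subsection{The exclusion}
Let $K$ lie in the first row. All its elements are thin.

If $k=3$, then $E=0$. After rescaling and permuting the columns, $K$ contains $z=\mathbf1$ or $z=(1,1,1,0)$. This contradicts Corollary~\ref{cor:cone}, with $\mathcal V$ the three lower rows.

If $k=4$, take $z=\mathbf1$ and let $V'$ be the three lower rows. By~\eqref{eq:gram}, the image of $R_z$ is isotropic in the plane $E$. So the space $N$ of Lemma~\ref{lem:shear} has codimension at most one in $V'$. That lemma then contradicts Proposition~\ref{prop:rigid}.

This excludes class (1) of Proposition~\ref{prop:class}.

\section{The block and the cross}\label{sec:small}
\subsection{A common factor}\label{sec:five}
\begin{lemma}\label{lem:factor}
Let $k=5$. Let $V_1\subseteq V_0\subseteq V$ be subspaces, where $V_0$ contains $E_{44}$ and is tight at a generic $z\in K$. Suppose that, for all $z\in K$,
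\[
H_z(\xi,\eta)=\eta_{44}\,G(z)\xi\qquad(\xi\in V_1,\ \eta\in V_0),
\]
where $G$ is a row of quadratic forms on $K$. Then the zero set of $G$ has dimension at least four.
\end{lemma}
\begin{proof}
We may assume that $G\neq0$. Then $R_z|_{V_1}\neq0$ for generic $z$. By tightness, this map vanishes on $\ker G(z)$. So the matrix of $R_z|_{V_1}$ has a nonzero row of linear forms that is proportional to $G$ over the function field of $K$. By unique factorization, the entries of $G$ have a nonconstant common factor.
\end{proof}

Let $K$ be in class (2). Its generic element is not thin, so $V$ is tight there. Apply the lemma with $V_0=V$, with $V_1$ the upper left $3\times3$ block, and with $G$ the gradient of $\per_3$. The zeros of $G$ are thin $3\times3$ matrices, so they form a set of dimension at most three. This excludes class (2).

\subsection{The cross $K_6$}\label{sec:cross}
Let $K=K_6$. For $\xi\in V$, let $\bar\xi_i\in\F^3$ consist of the last three entries of row $i$. For $z\in K$,
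\[
H_z(\xi,\xi)=2(z_{31}\bar\xi_2+z_{21}\bar\xi_3)^TC(\bar z_1)\bar\xi_4 .
\]
For generic $z$ this form has rank $6=\dim E$. By tightness,
\[
\ker R_z=\{\xi:\ \bar\xi_4=0,\ z_{31}\bar\xi_2+z_{21}\bar\xi_3=0\}.
\]
This space does not depend on the first row of $z$. Hence, for $w$ in the first row, $R_w=R_{z+w}-R_z$ vanishes on it. As $z$ varies, these spaces span $\{\bar\xi_4=0\}$. So $R_w\xi$ depends only on $\bar\xi_4$.

Let $z$ range over the elements of $K$ with $z_{21}=0$ and $z_{31}=1$. For $x\in\F^3$, let $Lx$ be the image under $R_z$ of the matrix whose only nonzero row is the second, equal to $(0,x)$. By the last paragraph, $L$ does not depend on $z$. By~\eqref{eq:gram} its image is isotropic, and
\[
\langle Lx,R_z\xi\rangle=x^TC(\bar z_1)\bar\xi_4 .
\]
So $L$ is injective, and $\im L$ is its own orthogonal complement in $E$.

Put $w=E_{11}$. Since $H_{z+tw}$ does not depend on $t$,
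\[
\langle R_w\xi,R_z\eta\rangle+\langle R_z\xi,R_w\eta\rangle=0 .
\]
Taking $\eta$ in the second row shows that $R_w\xi$ is orthogonal to $\im L$. Hence $R_w\xi=LT\bar\xi_4$ for a $3\times3$ matrix $T$. Taking $\eta=\xi$ gives $(T\bar\xi_4)^TC(\bar z_1)\bar\xi_4=0$ for every $\bar z_1$. This says that $C(\bar\xi_4)T\bar\xi_4=0$, so $T=0$.

Thus $R_w=0$. But $F_w$ is the permanent of the lower right $3\times3$ block, and this block and $E_{41}$ span a complement of $K$. This contradicts Corollary~\ref{cor:cone} and excludes class (3).

\section{Kernels that project injectively to two rows}\label{sec:two}
Let $K$ be in class (4). Identify it with a space of pairs $z=(u,v)$, namely its first two rows. Let $A(z),A'(z):\F^4\to E$ be the restrictions of $R_z$ to rows three and four. They are linear in $z$. By~\eqref{eq:gram}, each has isotropic image, and
\begin{equation}\label{eq:frames}
\langle A(z)a,A'(z)c\rangle=a^TB(u,v)c .
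\end{equation}
We show that such maps cannot exist when $\dim E=2(k-3)$. Put
\[
K_u=\{u:(u,0)\in K\},\qquad K_v=\{v:(0,v)\in K\}.
\]
On the $2\times3$ block $u_4=v_4=0$, we have
\[
B(u,v)=\begin{pmatrix}0&G^T\\G&0\end{pmatrix},
\]
where $G$ is the row of the three $2\times2$ subpermanents of the block.

\subsection{Dimension five}\label{sec:two5}
Here $\rk B\leq2$ on $K$. We may assume that the projection $X$ of $K$ to $u$ has dimension at least three. Taking leading terms in $t$ in the minors of $B(u,v+tw)$ gives $\rk B(u,w)\leq2$ for $u\in X$ and $w\in K_v$.

Since $K_v\neq0$, formula~\eqref{eq:minor} shows that $X\neq\F^4$. So $\dim K_v=2$. By~\eqref{eq:scale} and Lemma~\ref{lem:nodes}, $X$ then contains no vector of full support. We may assume that $X=\{u_4=0\}$, and~\eqref{eq:minor} gives $v_4=0$ on $K$.

Apply Lemma~\ref{lem:factor}, with $V_0$ the last two rows and $V_1$ the first three cells of row three. The zeros of $G$ are thin $2\times3$ matrices, so they form a set of dimension at most three. This is a contradiction.

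\subsection{Dimension six}\label{sec:two6}
Here $\Delta=0$ on $K$. Suppose that one of the two projections, say the one to $u$, contains a vector of full support. The fibre over any such $u$ is an affine space with direction $K_v$, and $\dim K_v\geq2$. The irreducible form $\Delta(u,\cdot)$ vanishes on the linear span of this fibre, so the span has dimension two. Thus the fibre is $K_v$, and $K=\F^4\oplus K_v$. Every $w\in K_v$ has $\Delta(w,\cdot)=0$, so it has at most two nonzero entries. We may assume that $K_v=\Span(e_1,e_2)$.

Otherwise $K$ is the sum of two coordinate hyperplanes, one in each row. By~\eqref{eq:bdry} they omit the same coordinate. So we may assume that $K$ is the $2\times3$ block.

\emph{The case $K=\F^4\oplus\Span(e_1,e_2)$.} Generically $B$ has rank three, with kernel spanned by $(v_1,-v_2,0,0)$. So the last two rows are tight, and $A$ and $A'$ kill this vector. Hence $Ae_1=v_2p$ and $A'e_1=v_2p'$ for constant vectors $p,p'\in E$. These satisfy
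\[
\langle p,Aa\rangle=\langle p',A'a\rangle=0,\qquad
\langle p,A'a\rangle=\langle p',Aa\rangle=u_4a_3+u_3a_4 .
\]
So $p$ and $p'$ span an isotropic plane $\Pi$. When $u_3=u_4=0$, the images of $A$ and $A'$ lie in $\Pi^\perp$, where the form has rank two. But their joint Gram matrix has rank four if $u_1v_2+u_2v_1\neq0$. This is a contradiction.

\emph{The $2\times3$ block.} Let $(a,c)$ be a pair with $(a_4,c_4)\neq0$ and with $a^TB(z)c=0$ for all $z\in K$. The linear map $z\mapsto A(z)a+A'(z)c$ has isotropic image, so its kernel has dimension at least three. On this kernel $B(z)a=B(z)c=0$, and hence $G(z)=0$. So the kernel is one of the two rows of the block.

Take $c=0$ and $a$ generic. We find that $A$ vanishes on one row of the block. In the same way, so does $A'$. These rows are different, since $B$ depends on both. So we may assume that $A=A(u)$ and $A'=A'(v)$. Now take $a=c=e_4$. Then $A(u)e_4+A'(v)e_4$ vanishes on a row, so $Ae_4=0$ or $A'e_4=0$ identically. By~\eqref{eq:frames} this gives $G=0$, which is false.

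\subsection{Dimension seven}\label{sec:two7}
We may assume that the equation of $K$ involves $u$. Then $K_u$ is a hyperplane, and $K$ projects onto the row $v$.

Let $u\in K_u$ be generic. The map $(a,c)\mapsto A(u,0)a+A'(u,0)c$ has isotropic image, so its kernel has dimension at least four. For $(a,c)$ in this kernel, differentiate
\[
\langle A(z)a+A'(z)c,\,A(z)a+A'(z)c\rangle=2a^TB(z)c
\]
at $z=(u,0)$. This gives $a^TB(u,v)c=0$ for all $v$, that is, $B(u,a)c=0$. By Lemma~\ref{lem:pairs}, $A(u,0)=0$ or $A'(u,0)=0$. So we may assume that $A'$ vanishes on $K_u$, and hence depends only on $v$. Writing $A(u)=A(u,0)$, we obtain from~\eqref{eq:frames}
\[
\langle A(u)a,A'(v)c\rangle=a^TB(u,v)c\qquad(u\in K_u,\ v\in\F^4).
\]

At a point where $\Delta\neq0$, the images of $A$ and $A'$ are complementary maximal isotropic subspaces of $E$. The graph of an invertible skew matrix is a third such subspace, transverse to both. Use it as the second summand of hyperbolic coordinates $E=\F^4\oplus\F^4$. In these coordinates
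\[
A=\begin{pmatrix}I\\ \Sigma\end{pmatrix}A_1(u),\qquad
A'=\begin{pmatrix}I\\ \Sigma'\end{pmatrix}A'_1(v).
\]
Here $A_1,A'_1$ are linear and generically invertible, and $\Sigma,\Sigma'$ are skew matrices of rational functions. Then $B=A_1^T(\Sigma'-\Sigma)A'_1$. The determinant of $\Sigma'-\Sigma$ is the square of its Pfaffian. So the polynomial $\Delta(u,v)\det A_1(u)\det A'_1(v)$ is a square. It follows that the irreducible factors of odd multiplicity in $\Delta(u,\cdot)$ are the same, up to scale, for all generic $u\in K_u$.

However, these factors determine $u$ up to scale. If $u$ has full support, then $\Delta(u,\cdot)$ is irreducible. By~\eqref{eq:scale}, its coefficients of $v_i^2v_jv_l$ and $v_iv_j^2v_l$ have ratio $u_j/u_i$. If $K_u$ is a coordinate hyperplane, say $u_4=0$, then by~\eqref{eq:bdry} the only such factor is the nondegenerate quadric $u_1v_2v_3+u_2v_1v_3+u_3v_1v_2$. Since $\dim K_u=3$, we have a contradiction.

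\subsection{Dimension eight}\label{sec:two8}
Now $u$ and $v$ are independent, and $\dim E=10$.

\begin{lemma}\label{lem:clifford}
One of $A$ and $A'$ takes all its values in a fixed isotropic subspace of $E$.
\end{lemma}
\begin{proof}
Write $E=\F^5\oplus(\F^5)^*$. A vector $x\in E$ acts on the exterior algebra of $\F^5$ by an operator $\chi(x)$, the sum of a wedge product and a contraction. These operators satisfy $\chi(x)\chi(y)+\chi(y)\chi(x)=\langle x,y\rangle$. Let $T$ be the restriction of $\chi(Ae_1)\cdots\chi(Ae_4)$ to the even part, and define $T'$ from $A'$ in the same way.

We claim that $T$ and $T'$ have rank one and that $\tr(TT')=\pm\Delta$. Work over the algebraic closure of $\F(u,v)$. Replacing $A'$ by $A'B^{-1}$ divides $T'$ by $\Delta$ and makes the two frames dual. By Witt's theorem, an isometry of determinant one then takes them to four basis vectors of $\F^5$ and their duals. Such an isometry is induced by conjugation with an even element of the Clifford algebra. For the standard frames, $T$ kills every even basis monomial except $1$, and $T'$ sends $T(1)$ back to $\pm1$. The claim follows, the rank of $T'$ by symmetry.

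By unique factorization, $T=p\phi$ and $T'=p'\phi'$ with homogeneous polynomial columns $p,p'$ and rows $\phi,\phi'$. So $\Delta=\pm(\phi p')(\phi'p)$. By Lemma~\ref{lem:irr} one factor is constant, say the first. Then $\phi$ is a nonzero constant row.

Let $E_0$ be the space of $x\in E$ such that $\phi\chi(x)$ vanishes on the odd part. The Clifford relation gives $\langle x,y\rangle\phi=0$ for $x,y\in E_0$, so $E_0$ is isotropic. The operators $\chi(Ae_i)$ anticommute and have square zero. So $T\chi(Ae_i)=0$ on the odd part, and $Ae_i\in E_0$.
\end{proof}

An isotropic subspace of $E$ has dimension at most five. So~\eqref{eq:frames} gives $B=PQ$, with matrices of linear forms of sizes $4\times5$ and $5\times4$. Split them as $P=P_u+P_v$ and $Q=Q_u+Q_v$. Then
\[
P_uQ_u=0,\qquad B=P_uQ_v+P_vQ_u .
\]

Fix $u$ of full support, and put $X=\ker P_u^T$ and $Y=\ker Q_u$. Then $\dim X+\dim Y\geq3$. Also $X^TB(u,v)Y=0$ for all $v$, that is, $B(u,X)Y=0$. We may transpose the factorization, since $B$ is symmetric. Lemma~\ref{lem:pairs} and~\eqref{eq:scale} then leave two possibilities. Either $\rk Q_u\leq1$, or there is a node $p$ with
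\[
p^T\diag(u)P_u=0,\qquad Q_u\diag(u)\ker B_1(p)=0 .
\]
With their transposes, these are finitely many closed conditions on $u$. So one of them holds for all $u$. Write $Q^j$ for column $j$ of $Q_u$, and $P^i$ for row $i$ of $P_u$.

If $p=e_1-e_2$, then $u_1P^1=u_2P^2$ and $u_1Q^1=-u_2Q^2$. So $u_2$ divides $P^1$ and $u_1$ divides $Q^2$. Then $B_{12}$ lies in the ideal $(u_1,u_2)$. This is false, since $B_{12}=u_3v_4+u_4v_3$.

If $p=(1,1,1,-1)$, then $u_1Q^1=u_2Q^2=u_3Q^3$. This vector of quadrics is divisible by $u_1u_2u_3$, so it is zero. Hence $\rk Q_u\leq1$.

It remains to treat the case $\rk Q_u\leq1$. A linear space of matrices of rank at most one kills a common hyperplane or has a common image line. Let $g_1,\dots,g_5$ be the entries of $a^TP_u$. They are bilinear forms in $(a,u)$. Let $\mathcal S$ be the six-dimensional space of symmetric bilinear forms in $(a,u)$ with zero diagonal. It is spanned by the forms $a^TB(v,c)u$, even when $c$ is restricted to a hyperplane. Indeed, a functional on $\mathcal S$ that kills these forms is a symmetric form in $(v,c)$ with zero diagonal and rank at most one.

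If $Q_uc=0$ for all $c$ in a fixed hyperplane, then $\mathcal S\subseteq\Span(g_1,\dots,g_5)$. This is impossible.

Otherwise we may assume that only the last row of $Q_u$ is nonzero. Then $P_uQ_u=0$ gives $g_5=0$, and
\[
a^TB(v,c)u=\sum_{i=1}^4g_i(a,u)h_i(v,c)+g(a,v)h(u,c)
\]
for bilinear forms $h_i,g,h$. As $v$ and $c$ vary, the last term spans a tensor product $J_1\otimes J_2$ of spaces of linear forms in $a$ and in $u$. Let their dimensions be $r$ and $s$. The spaces $\mathcal S$ and $J_1\otimes J_2$ agree modulo $\Span(g_1,\dots,g_4)$. A symmetric matrix in $J_1\otimes J_2$ has image in $J_1\cap J_2$. So Lemma~\ref{lem:zerodiag} gives
\[
\max(6,rs)-4\leq\dim\bigl(\mathcal S\cap(J_1\otimes J_2)\bigr)\leq\binom{\min(r,s)}2 .
\]
When $\min(r,s)$ is at most $2$, equal to $3$, or equal to $4$, the left side is at least $2$, $5$ or $12$. The right side is at most $1$, $3$ or $6$. This contradiction excludes class (4).

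\subsection{Conclusion of the proof}
All four classes of Proposition~\ref{prop:class} have been excluded. So $\per_4$ has no representation of size at most $14$ over the algebraic closure of $\F$, and therefore none over $\F$. Grenet's representation has size $15$ over every field. This proves Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}\small
\bibitem{ABV} J.~Alper, T.~Bogart and M.~Velasco, A lower bound for the determinantal complexity of a hypersurface, \emph{Found. Comput. Math.} 17 (2017), 829--836.
\bibitem{CCL} J.-Y.~Cai, X.~Chen and D.~Li, Quadratic lower bound for permanent vs.\ determinant in any characteristic, \emph{Comput. Complexity} 19 (2010), 37--56.
\bibitem{vzG} J.~von zur Gathen, Permanent and determinant, \emph{Linear Algebra Appl.} 96 (1987), 87--100.
\bibitem{Grenet} B.~Grenet, An upper bound for the permanent versus determinant problem, manuscript, 2011.
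\bibitem{Hofmann} M.~Hofmann, Machine-checked lower bounds for regular determinantal representations of the permanents of size 5, 6 and 7, arXiv:2612.23453.
\bibitem{Ju} J.-H.~Ju, Lower bounds for determinantal complexity via affine linear subspaces and Hessian rank loci, arXiv:2612.16495.
\bibitem{LMR} J.~M.~Landsberg, L.~Manivel and N.~Ressayre, Hypersurfaces with degenerate duals and the geometric complexity theory program, \emph{Comment. Math. Helv.} 88 (2013), 469--484.
\bibitem{LS} R.~Laubenbacher and I.~Swanson, Permanental ideals, \emph{J. Symbolic Comput.} 30 (2000), 195--205; arXiv:math/9812112, Theorem~4.1.
\bibitem{MR} T.~Mignon and N.~Ressayre, A quadratic bound for the determinant and permanent problem, \emph{Int. Math. Res. Not.} 2004, no.~79, 4241--4253.
\bibitem{OAI} OpenAI, A cubic lower bound for border determinantal complexity of the permanent, preprint, September 2026.
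\bibitem{ShOdd} K.~Sheshadri, Cubic lower bounds for the permanent in odd characteristic, for Pfaffian representations, and for polynomial entries, arXiv:2610.40484.
\bibitem{Sh} K.~Sheshadri, The determinantal complexity of the $4\times4$ permanent is 15, arXiv:2611.06658.
\bibitem{Valiant} L.~G.~Valiant, Completeness classes in algebra, \emph{Proc. 11th ACM STOC} (1979), 249--261.
\bibitem{Xie} Y.~Xie, Dimensions of permanental varieties in arbitrary size, arXiv:2609.27320.
\end{thebibliography}
\end{document}
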